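\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PMF}{\mathcal{PMF}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\Area}{Area}
\numberwithin{equation}{section}

\begin{document}

\title{Teichm\"uller disks with limit set close to a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen proved that each genus has only finitely many Teichm\"uller disks, up to mapping classes, whose limit set in the Thurston boundary is a circle. We prove finiteness for all disks whose limit set, near just one point of the circle, stays within a given distance of it. As the distance grows, these disks exhaust the Veech disks. We also classify the disks with circle limit set in all hyperelliptic components, show that there are exactly nine in genus two, and construct exponentially many in large genus.
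\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. A nonzero holomorphic quadratic differential $q$ on $X\in T(S)$ generates a Teichm\"uller disk $D(X,q)$. We write $\Lambda(X,q)$ for its limit set in the Thurston boundary $\PMF$. For $\theta\in\RR/\pi\ZZ$, let $\mu_\theta$ be the vertical measured foliation of $e^{2i\theta}q$. The classes $[\mu_\theta]$ form a circle $C(X,q)$.

Lenzhen \cite{Len} observed that $C(X,q)\subset\Lambda(X,q)$. Her main theorem says that equality holds for only finitely many disks in each genus, up to the mapping class group. We weaken the hypothesis of this theorem in two ways: the limit set may leave the circle, and only a small part of it is examined.

View measured foliations as geodesic currents. For $R\ge1$, say that $[\mu]$ is \emph{$R$--close} to $[\nu]$ if
$$c\nu\le\mu\le Rc\,\nu\qquad\text{for some }c>0.$$
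This means that they are at Hilbert distance at most $\log R$ in a simplex of transverse measures. Let $C_R(X,q)$ be the set of classes that are $R$--close to a point of $C(X,q)$. Thus $C_1(X,q)=C(X,q)$.

\begin{theorem}\label{main}
Fix $g\ge2$ and $R\ge1$. Up to the mapping class group, only finitely many disks $D(X,q)\subset T(S)$ satisfy
$$\Lambda(X,q)\cap U\subset C_R(X,q)$$
for some open set $U\subset\PMF$ meeting $C(X,q)$. For each of them, $(X,q)$ is a Veech surface and $\Lambda(X,q)\subset C_R(X,q)$.

Conversely, every Veech surface satisfies $\Lambda(X,q)\subset C_R(X,q)$ for some $R$.
\end{theorem}

Lenzhen's theorem is the case $R=1$, $U=\PMF$. Finiteness fails if $R$ may depend on the disk, because every genus has infinitely many Veech disks. We record two immediate consequences.

\begin{corollary}
A flat surface is Veech if and only if $\Lambda(X,q)\subset C_R(X,q)$ for some $R$. If $\Lambda(X,q)\ne C(X,q)$, then every point of $C(X,q)$ lies in the closure of $\Lambda(X,q)\smallsetminus C(X,q)$.
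\end{corollary}

Next we ask which disks occur for $R=1$. The examples in \cite{Len} are normal origamis, and the bound given there on the number of squares is doubly exponential in $g$. Call $(X,q)$ \emph{regularly tiled} if some surface in its $GL^+(2,\RR)$--orbit is glued from unit squares, edge to edge by maps $z\mapsto\pm z+c$, with the same cone angle at every vertex. Counting angles shows that the number of squares is $2g-2$ plus the number of zeros.

\begin{theorem}\label{hyp}
Suppose that $X$ has a hyperelliptic involution preserving $q$, and that the zeros of $q$ form at most two orbits. Then $\Lambda(X,q)=C(X,q)$ if and only if $(X,q)$ is regularly tiled. In that case there are at most $2g+2$ squares.
\end{theorem}

The hypothesis holds in every hyperelliptic component of a stratum of abelian or holomorphic quadratic differentials \cite{KZ,Lan}, and for every $q$ in genus two. Let $n_g$ be the number of disks of genus $g$ whose limit set is a circle, up to the mapping class group.

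\begin{theorem}\label{count}
We have $n_2=9$. Moreover $n_g\ge1$ for all $g\ge2$, and $n_g\ge1.23^{\,g}$ for all large $g$.
\end{theorem}

The disks in Theorem \ref{hyp} are Teichm\"uller spaces of spheres with four cone points. One might guess that all disks with circle limit set are of this kind. The disks giving the exponential bound show that this is false. They are built from pillowcase covers with one cylinder in every periodic direction, which were studied in \cite{MY,AW,AB}. We do not obtain a classification in general, nor an exponential upper bound for $n_g$.

\section{Preliminaries}

We collect the results that will be used. As in \cite{Len}, $\Hyp$ and $\Ext$ denote hyperbolic and extremal length. The \emph{ray in direction $\theta$} is the path $X_t$, $t\ge0$, obtained by applying $g_t=\operatorname{diag}(e^t,e^{-t})$ to $e^{2i\theta}q$. Cylinders are maximal unless stated otherwise. A direction is \emph{Strebel} if its cylinders fill the surface. We often shorten $\Lambda(X,q)$, $C(X,q)$, $C_R(X,q)$ to $\Lambda$, $C$, $C_R$.

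\subsection{Limit sets}
A sequence $Y_n\in T(S)$ converges to $[\mu]$ when $s_nL_{Y_n}\to\mu$ for some $s_n>0$, where $L_Y$ is the Liouville current \cite{Bon}. If $\mu_\theta=\sum h_i\gamma_i$ is Strebel, with heights $h_i$, then the ray in direction $\theta$ converges to $[\sum\gamma_i]$ by a theorem of Masur \cite{Mas}.

\begin{theorem}[Lenzhen \cite{Len}]\label{L}
Let $(X,q)$ be a flat surface.
\begin{enumerate}
\item Each point of $\Lambda$ has zero intersection with some $\mu_\theta$. Accumulation points of the ray in direction $\theta$ have zero intersection with $\mu_\theta$.
\item If $\gamma$ is the core of a cylinder in direction $\theta$, then $e^{2t}\Hyp_{X_t}(\gamma)$ has a finite positive limit along that ray.
\item If $(X,q)$ is Veech, each point of $\Lambda$ either lies in $C$, or equals $[\sum c_i\gamma_i]$, where the $\gamma_i$ are all the cores in a Strebel direction and every $c_i>0$.
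\item If $\Lambda=C$, then $(X,q)$ is affinely equivalent to a square-tiled surface, and parallel cylinders have equal heights.
\item If $(X,q)$ is Veech, then $\Lambda=C$ if and only if the ratio of the hyperbolic lengths of any two parallel cores is constant on $D(X,q)$.
\end{enumerate}
\end{theorem}

Any two distinct foliations $\mu_\theta$ jointly fill $S$. So by (1), the condition $\I(\mu,\mu_{\vartheta[\mu]})=0$ defines a map
$$\vartheta\colon\Lambda\to\RR/\pi\ZZ .$$
Its graph is closed, hence it is continuous. If $[\mu]\in\Lambda$ is $R$--close to $[\mu_\theta]$, then $\vartheta[\mu]=\theta$.

\subsection{Flat surfaces}
Almost every direction is uniquely ergodic \cite{KMS}. On a Veech surface every direction is uniquely ergodic or Strebel, and the Strebel directions form finitely many orbits under the affine group \cite{Vee}. Square-tiled surfaces are Veech \cite{GJ}.

\begin{theorem}[Vorobets {\cite[Theorem 1.3]{Vor}}]\label{V}
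A translation surface of area one whose cone angles add up to $2\pi m$ has a cylinder of area at least $1/m$ and circumference at most $2^{2^{4m}}$.
\end{theorem}

\begin{theorem}[Smillie--Weiss {\cite[Theorems 1.1 and 1.2]{SW}}]\label{SW}
Fix $\alpha>0$. Consider the flat surfaces of area one on which every triangle with vertices at zeros, and with no zero inside, has area at least $\alpha$. They are Veech, and they form finitely many affine equivalence classes.
\end{theorem}

\begin{theorem}[Chaika--Eskin {\cite[Theorem 1.1]{CE}}]\label{CE}
Let $M$ be a translation surface. For almost every rotation $r$, the forward trajectory $g_trM$ equidistributes for the affine measure on the orbit closure of $M$. In particular it accumulates at $M$.
\end{theorem}

The \emph{pillowcase} $P$ is the quotient of $\CC$ by the maps $z\mapsto\pm z+c$, $c\in\ZZ^2$. Its four poles are called \emph{corners}.

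\section{Limit points in a cylinder direction}

The next statement extends \cite[Proposition 3.4]{Len}. The idea that a minimal component outweighs a cylinder is taken from there; the estimates are different.

\begin{proposition}\label{heights}
Suppose that there is a cylinder in direction $\theta$, and that some accumulation point of the ray in direction $\theta$ is $R$--close to $[\mu_\theta]$. Then $\theta$ is Strebel, and the heights of its cylinders satisfy $h_i\le Rh_j$.
\end{proposition}

\begin{proof}
If $\theta$ is Strebel, the inequality follows from Masur's theorem. Assume then that $\mu_\theta$ has a minimal component $\nu$ without closed leaves. Let $\gamma$ be the core of a cylinder, and let $\beta$ be a finite filling collection of closed curves. Write $\Hyp_t$ and $L_t$ for the length function and Liouville current of $X_t$.

\smallskip
\emph{Step 1: $\Hyp_t(\beta)/t\to\infty$.}
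Otherwise $\Hyp_t(\beta)=O(t)$ along a sequence $t\to\infty$, to which we restrict. We have
$$\Hyp_t(\nu)\le\Hyp_t(\mu_\theta)\le\sqrt{4\pi(g-1)\Ext_{X_t}(\mu_\theta)}=O(e^{-t}).$$
Let $\epsilon_t$ be the minimum of $1$ and the lengths of the simple closed geodesics crossing $\nu$. Consider the times with $\epsilon_t<1$, and let $\alpha_t$ realize the minimum. The Collar Lemma gives $0<\I(\alpha_t,\nu)=O(e^{-t})$. So $\alpha_t$ leaves every finite set of curves, and $\I(\alpha_t,\beta)\to\infty$. The Collar Lemma also gives
$$\I(\alpha_t,\beta)\log(1/\epsilon_t)\le\Hyp_t(\beta)=O(t).$$
Hence $\epsilon_t=e^{-o(t)}$.

A leaf of $\nu$ can go deep into a collar only by crossing its core. So the injectivity radius along $\nu$ is at least $10r_t$, where $r_t$ is a fixed positive multiple of $\epsilon_t$. Take a geodesic arc of length at most $r_t$ transverse to $\nu$. The leaf segments of length $r_t$ centered on it lie in an embedded disk and are disjoint. Thus the arc has transverse measure at most $\Hyp_t(\nu)/r_t$. Cutting $\beta$ into such arcs gives
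$$\I(\beta,\nu)=O(te^{-t}\epsilon_t^{-2})\to0.$$
This is impossible, since $\beta$ fills.

\smallskip
\emph{Step 2: a lift of $\gamma$ has a neighborhood $B$, in the space of geodesics, with $L_t(B)=O(t)$.}
Identify the universal cover of $X_t$ with $\HH$ so that $\gamma$ acts by $z\mapsto e^\ell z$. By Theorem \ref{L}(2), $\ell=\ell_t$ is comparable to $e^{-2t}$. Fix two points of $\partial\pi_1(S)$ on opposite sides of the axis. Let their coordinates be $x=x_t>0$ and $-y=-y_t<0$. Let $B$ consist of the geodesics with one endpoint in $(-y,x)$ and the other outside $[-e^\ell y,e^\ell x]$. This open set does not depend on $t$, and
\begin{equation}\label{box}
L_t(B)=\log\frac{(y+e^\ell x)(x+e^\ell y)}{(e^\ell-1)^2xy}\le|\log(x/y)|+4t+O(1).
\end{equation}

In the coordinate $\log z$, the annular cover of $\gamma$ is $(\RR/\ell\ZZ)\times(0,\pi)$. Consider the arcs in it having a lift that joins $[x,e^\ell x]$ to $[-e^\ell y,-y]$. This family has finite extremal length at $t=0$, and it is preserved by the lifted Teichm\"uller maps. Its extremal length is therefore $O(e^{2t})$. The Euclidean metric bounds it below by
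$$\frac{\max\{|\log(x/y)|-\ell,\,0\}^2}{\pi\ell}.$$
So $\log(x/y)$ is bounded, and Step 2 follows from \eqref{box}.

\smallskip
Now let $s_nL_{t_n}\to\mu$ with $t_n\to\infty$. Since $s_n\Hyp_{t_n}(\beta)\to\I(\mu,\beta)$, Step 1 gives $s_nt_n\to0$. By Step 2,
$$\mu(B)\le\liminf s_nL_{t_n}(B)=0.$$
But $\mu_\theta(B)>0$. So no accumulation point is $R$--close to $[\mu_\theta]$, contrary to the hypothesis.
\end{proof}

\section{Disks with limit set close to a circle}

Here we prove Theorem \ref{main}. Fix $R$. A \emph{bad pair} consists of a cylinder $K$, with core holonomy $v$, and a saddle connection, with holonomy $u$, such that
$$0<|u\wedge v|<\Area(K)/R.$$
Bad pairs are preserved by $GL^+(2,\RR)$. They also persist under small deformations within the stratum.

Let $M$ be the orientation double cover of $(X,q)$, or $(X,q)$ itself if $q$ is a square. Since $q$ has no poles, cylinders and saddle connections of $M$ project isometrically onto those of $X$. Hence bad pairs may be sought on $M$.

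\begin{lemma}\label{local}
Let $J$ be a nonempty open set of directions. If no bad pair has its cylinder in a direction of $J$, then there is no bad pair.
\end{lemma}

\begin{proof}
By Theorem \ref{CE}, there are a rotation $r$ making some $\theta\in J$ vertical and times $t_n\to\infty$ with $g_{t_n}rM\to M$. Suppose that $M$ has a bad pair. For large $n$, the surface $g_{t_n}rM$ then has a bad pair whose cylinder has bounded circumference. Pull it back to $rM$. The horizontal component of its core is $O(e^{-t_n})$, while its length is at least the systole of $M$. So its direction tends to $\theta$ and eventually lies in $J$, a contradiction.
\end{proof}

As in \cite{Len}, the uniform bound comes from the theorem of Vorobets.

\begin{lemma}\label{triangles}
Suppose that $(X,q)$ has area one and no bad pair. Then any two non-parallel saddle connections have holonomies with $|u\wedge u'|\ge c_g/R^2$, where $c_g>0$ depends only on $g$.
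\end{lemma}

\begin{proof}
It suffices to prove this for $M$ rescaled to area one. Its total cone angle is $2\pi m$ with $m\le12(g-1)$. Put $A=2^{2^{4m}}$. Using $SL(2,\RR)$, make $u$ horizontal of length $1/(2mRA)$.

Theorem \ref{V} provides a cylinder of area at least $1/m$ with core holonomy $|v|\le A$. We have $|u\wedge v|<1/(mR)$ and there is no bad pair, so $v$ is horizontal. Then $u'\wedge v\neq0$, so $|u'\wedge v|\ge1/(mR)$. The vertical component of $u'$ is thus at least $1/(mRA)$, and
$$|u\wedge u'|\ge\frac1{2(mRA)^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Lambda\cap U\subset C_R$. Choose a uniquely ergodic direction $\theta_0$, without saddle connections, such that $[\mu_{\theta_0}]\in U$. Then $\vartheta^{-1}(\theta_0)=\{[\mu_{\theta_0}]\}$. So the complement $J$ of the compact set $\vartheta(\Lambda\smallsetminus U)$ is open and nonempty, and $\vartheta^{-1}(J)\subset C_R$.

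Let $K$ be a cylinder of height $h$ in a direction $\theta\in J$. By Theorem \ref{L}(1), the accumulation points of the ray in direction $\theta$ are $R$--close to $[\mu_\theta]$. By Proposition \ref{heights}, $\theta$ is Strebel and all its heights are at least $h/R$. A saddle connection not parallel to $K$ crosses one of these cylinders completely. Hence $K$ belongs to no bad pair.

Lemmas \ref{local} and \ref{triangles} now bound the areas of triangles below by $c_g/(2R^2)$. By Theorem \ref{SW}, $(X,q)$ is Veech and lies in one of finitely many affine equivalence classes. Each class gives one disk up to the mapping class group.

The affine group preserves $\Lambda$ and $C_R$, and $\vartheta$ is equivariant. Since the Veech group is a lattice, every orbit of directions meets $J$. Therefore $\Lambda\subset C_R$.

Conversely, let $(X,q)$ be Veech. By Theorem \ref{L}(3), the fiber $\vartheta^{-1}(\theta)$ is $\{[\mu_\theta]\}$ unless $\theta$ is Strebel. In that case it is a compact subset of the open simplex containing $[\mu_\theta]$, so it lies in some $C_R$. There are finitely many orbits of Strebel directions, so one $R$ works for all of them.
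\end{proof}

\section{Hyperelliptic surfaces}

The proof of Theorem \ref{hyp} rests on two lemmas. The first is a form of the positivity of the cotangent line classes on $\overline{\mathcal M}_{0,n}$. It will show that every vertex of the tiling is a zero. In hyperelliptic components of abelian differentials, that conclusion can also be drawn from the theorem of Nguyen, Pan and Su \cite{NPS} that every regular point lies on a closed geodesic.

\begin{lemma}\label{three}
Let $\Sigma\to P$ be a finite cover of genus zero, branched only over the corners, and let $B$ be the preimage of the corners. For any distinct $x,y,z\in B$, some closed leaf in a rational direction avoids $B$ and separates $x$ from $\{y,z\}$.
\end{lemma}

\begin{proof}
For $\tau\in\HH$, let $\Sigma_\tau$ be the Riemann sphere obtained by deforming the square lattice to $\ZZ+\tau\ZZ$. Let $f_\tau$ be its coordinate sending $y,z,x$ to $0,1,\infty$. For every other $b\in B$, the function $\tau\mapsto f_\tau(b)$ is holomorphic. These functions are invariant under a finite index subgroup $\Gamma<PSL(2,\ZZ)$, namely the elements that lift to affine maps of $\Sigma$ fixing $B$ pointwise.

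A cusp of $\HH/\Gamma$ corresponds to a rational direction. The leaves through $B$ in that direction cut $\Sigma$ into flat annuli. As $\tau$ enters the cusp, the moduli of these annuli tend to infinity while the graphs between them stay fixed. Thus $(\Sigma_\tau,B)$ converges to the stable curve obtained by pinching their cores. The cross-ratio $f_\tau(b)$ converges too. Its limit is $\infty$ only if a core separates $\{x,b\}$ from $\{y,z\}$.

If the lemma fails, all the functions $f_\tau(b)$ are bounded at all cusps, hence constant. Then $(\Sigma_\tau,B)$ cannot degenerate, a contradiction.
\end{proof}

The second lemma adds a term to the asymptotic formula of Theorem \ref{L}(2). This term detects cone angles.

\begin{lemma}\label{second}
There is a strictly decreasing function $\rho\colon\{3,4,\dots\}\to\RR$ with the following property. Let $X$ be tiled by unit squares, with every vertex a zero, so that the two ends of each horizontal edge have equal cone angles. Let $Y_s$ be obtained by stretching the squares to height $s$. Suppose that a horizontal cylinder has core $\gamma$ and circumference $w$, and that the cone angles on its two boundaries are $n\pi$ and $n'\pi$. Then
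$$\frac{\pi w}{\Hyp_{Y_s}(\gamma)}=s+\rho(n)+\rho(n')+o(1)\qquad(s\to\infty).$$
\end{lemma}

\begin{proof}
Put $r_n=1/(2\cos(\pi/n))$ and
$$\Omega_n=\{\zeta\in\HH:|\zeta-j|>r_n\text{ for all }j\in\ZZ\}.$$
The part of $\Omega_n$ above $[0,\frac12]$ is a hyperbolic triangle with angles $\pi/2,\pi/n,0$. Map the half-strip $[0,\frac12]\times[0,\infty)$ conformally onto its closure, matching the vertices. By reflection this extends to a conformal map $f_n\colon\HH\to\Omega_n$ commuting with translation by $1$. Define $\rho(n)$ by
$$f_n(\zeta)=\zeta+i\rho(n)+o(1)\qquad(\operatorname{Im}\zeta\to\infty).$$
The domains $\Omega_n$ increase strictly with $n$. The Schwarz Lemma in the coordinate $e^{2\pi i\zeta}$ shows that $\rho$ decreases strictly.

Let $G$ be a component of the union of the horizontal edges, with cone angles $n\pi$. Attach half-infinite cylinders along its sides to get a punctured surface $G_\infty$. This surface is tiled by half-strips, with $2n$ at each vertex and $4$ at each edge midpoint. So its complete hyperbolic metric is the pullback of the metric of $\HH$ by $f_n$. In an end of circumference $w$, the horocycle of length $w/T$ therefore lies at flat height $T-\rho(n)$, up to an error that tends to $0$ as $T\to\infty$.

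The family $Y_s$ is a plumbing of the surfaces $G_\infty$. As $s\to\infty$, its hyperbolic metrics converge to theirs on compact sets; see \cite{Wol}. Fix a large $T$ and let $\ell=\Hyp_{Y_s}(\gamma)$. The two curves of length $w/T$ equidistant from the geodesic $\gamma$ converge to the two corresponding horocycles. The annulus between them has modulus
$$\frac2\ell\arccos\frac{\ell T}{w}=\frac\pi\ell-\frac{2T}w+o(1).$$
Compare it with flat annuli containing it and contained in it. This shows that the modulus is also $(s-2T+\rho(n)+\rho(n'))/w$, up to an error whose upper limit in $s$ tends to $0$ as $T\to\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Regularly tiled surfaces satisfy $\Lambda=C$ by Proposition \ref{orb} below. The bound on the number of squares holds because there are at most four zeros. It remains to show that $\Lambda=C$ forces a regular tiling. Let $h$ be the involution and put $\Sigma=X/h$.

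By Theorem \ref{L}(4), the holonomies of saddle connections generate a lattice, which we normalize to be $\ZZ^2$. Choose the developing map to send zeros into $\ZZ^2$. Deck transformations and lifts of $h$ then act on $\CC$ by $z\mapsto\pm z+c$ with $c\in\ZZ^2$. So $X$ is tiled by unit squares, and $\Sigma$ covers $P$ as in Lemma \ref{three}.

Let $v\in\ZZ^2$ be primitive. The cylinders parallel to $v$ have a common height $H/|v|$, with $H$ a positive integer. Every saddle connection has holonomy $u$ with $u\wedge v\in H\ZZ$. These $u$ generate $\ZZ^2$, so $H=1$. Hence every vertex of the tiling lies on a saddle connection in every rational direction.

Suppose that some vertex is not a zero, and let $x\in\Sigma$ be its image. Choose distinct $y,z\in B\smallsetminus\{x\}$ so that all zeros lie over $\{y,z\}$. In each rational direction a leaf segment joins $x$ to $y$ or to $z$. This contradicts Lemma \ref{three}. So every vertex is a zero.

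If the zeros form one orbit, we are done. Otherwise they lie over two points $y,z$, and have cone angles $n_y\pi$ and $n_z\pi$. By Lemma \ref{three}, some closed leaf separates $y$ from $z$. Make it horizontal using $SL(2,\ZZ)$. The horizontal edges then project to two disjoint connected graphs $G_y\ni y$ and $G_z\ni z$, and Lemma \ref{second} applies.

The complement of $G_y\cup G_z$ in $\Sigma$ consists of one annulus and possibly some disks. Over the annulus lies a cylinder with boundary angles $n_y\pi$ and $n_z\pi$. Suppose that there is a disk, say bounded by $G_y$. Over it lies a cylinder with both boundary angles $n_y\pi$. By Theorem \ref{L}(5), the two expansions given by Lemma \ref{second} have a constant ratio, which must be $1$. Thus $\rho(n_y)+\rho(n_z)=2\rho(n_y)$, and $n_y=n_z$.

Suppose finally that there is no disk, so that $G_y$ and $G_z$ are trees. A horizontal edge projects either to a loop, or to a segment of length $1/2$ ending at a branch point of $X\to\Sigma$. So both trees are stars made of such segments. The annulus contains no branch point, since $h$ cannot exchange the two boundaries of a cylinder above it. It is therefore a flat cylinder, and the two stars have the same number of segments. In particular $y$ and $z$ have the same cone angle on $\Sigma$. The total number of branch points is even, so either both or neither of $y,z$ are branch points. Again $n_y=n_z$.
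\end{proof}

\section{Examples}

The three subsections below prove the three assertions of Theorem \ref{count}.

\subsection{Orbifold disks}
Let $X\to P$ be branched only over the corners, with the same ramification index $n_i\ge2$ at all points over the $i$th corner. Let $q$ be the pulled back differential. We call $D(X,q)$ an \emph{orbifold disk}. A regularly tiled surface gives an orbifold disk with indices $(2,2,2,n)$. The following extends Lenzhen's result on normal origamis.

\begin{proposition}\label{orb}
An orbifold disk satisfies $\Lambda=C$.
\end{proposition}

\begin{proof}
The hyperbolic metric of each $Y\in D(X,q)$ is pulled back from a hyperbolic orbifold structure on $P$ with cone orders $n_i$. Parallel cores $\gamma_j$ cover closed leaves in one isotopy class on $P$, with degrees $d_j$ independent of $Y$. Their hyperbolic lengths are thus proportional to the $d_j$, and Theorem \ref{L}(5) applies.
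\end{proof}

The staircase origami with $2g-1$ squares has genus $g$ and a single vertex. Hence $n_g\ge1$.

\subsection{Genus two}
On the curve $w^2=p(z)$ with $\deg p=6$, every holomorphic quadratic differential has the form $Q(z)dz^2/p(z)$ with $\deg Q\le2$. So Theorem \ref{hyp} applies, and we must count regularly tiled surfaces. They have $N=3$, $4$ or $6$ squares.

The sphere $\Sigma=X/h$ covers $P$ with degree $N$. Let $a,b,c\in S_N$ be the monodromies around the three corners other than the image of the vertices. They satisfy $a^2=b^2=c^2=1$ and generate a transitive group. The cycle type of $abc$ lists the cone angles at the vertices of $\Sigma$, divided by $\pi$. It is one of
$$(3),\qquad(4),\qquad(2,2),\qquad(3,3).$$
By Riemann--Hurwitz, genus zero means that $a,b,c$ contain $2$, $3$, $4$ or $6$ transpositions in total, respectively.

Conversely, such a triple determines $X$. It is the double cover of $\Sigma$ branched at the poles, and also at the vertices in the cases $(3)$ and $(2,2)$. Both $h$ and the lattice are canonical. So $n_2$ is the number of orbits of conjugacy classes of triples under $PSL(2,\ZZ)$, which acts by the Hurwitz moves
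$$\sigma_1(a,b,c)=(b,bab,c),\qquad\sigma_2(a,b,c)=(a,c,cbc).$$
Up to conjugacy, these generate the cyclic permutations of a triple. The \emph{type} of a triple lists the numbers of transpositions in $a,b,c$. The moves permute its entries in all possible ways and otherwise preserve it.

Draw a graph on $\{1,\dots,N\}$ with an edge of color $a$, $b$ or $c$ for each transposition. It is a tree in the first two cases, and has exactly one cycle in the last two.

\smallskip
\emph{Case $(3)$: one orbit.} The graph is a path with two edges. Let $\Sigma_3$ denote the sphere of the triple $((12),(23),1)$.

\smallskip
\emph{Case $(4)$: two orbits.} Type $(2,1,0)$ has one conjugacy class. Type $(1,1,1)$ consists of a star and three cyclically permuted paths. The move $\sigma_2$ takes the star $((12),(13),(14))$ to a path.

\smallskip
\emph{Case $(2,2)$: two orbits.} Type $(2,2,0)$ has one class. In type $(2,1,1)$, the product $bc$ lies in the Klein four-group. So we may take $a=(12)(34)$, $b=(23)$, and $c=(23)$ or $(14)$. The move $\sigma_1^2$ takes the first class to the second.

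\smallskip
\emph{Case $(3,3)$: four orbits.} Add a half-edge for each fixed point of $a$, $b$ or $c$. The graph becomes dual to the triangulation of $\Sigma$ by half-squares, and the colors occur in the same cyclic order at every node. Its cycle, of length $k$, separates the two vertices of $\Sigma$.

Fix one side of the cycle. Suppose that it contains $t$ nodes, and that $p$ nodes of the cycle have their third edge or half-edge on this side. A vertex of angle $3\pi$ meets nine corners of triangles, so $k+p+3t=9$. Also $t>0$ forces $p>0$. The side taken by a third edge records whether the colors along the cycle advance or go back at that node. These conditions exclude $k=3$. Up to renaming colors, they leave the following graphs.
\begin{itemize}
\item $k=2$. The cycle is $ab$, and each of its nodes carries a path of length two starting with $c$.
\item $k=4$. Either the cycle is $abab$, with pendant edges at two adjacent nodes; or it is $abac$, with pendant edges at the ends of $b$, at the ends of $c$, or at opposite nodes.
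\item $k=5$. The cycle is $ababc$, with a pendant edge at the node opposite $c$.
\item $k=6$. The cycle is $ababab$, $abcacb$ or $abcbcb$.
\end{itemize}

Each graph has a color-preserving involution reversing the cycle, with three exceptions: $k=2$ with differently colored terminal edges; $k=4$ with pendant edges at opposite nodes; and $k=5$. Each exception is determined by one distinguished color, so it is unique up to cyclic permutation. Starting from
$$\big((12)(35),\ (12)(46),\ (13)(24)\big)$$
and applying $\sigma_2$ twice runs through all three. The last has no nontrivial symmetry, and the moves preserve the group of symmetries. Hence the exceptions form exactly one orbit.

For the other graphs, the involution is a deck transformation of $\Sigma\to P$ exchanging the two vertices. So, up to moves, they are the double covers of $\Sigma_3$ branched at two of its five poles. Three of these poles lie over the corner of $c$, and one lies over each of the corners of $a$ and $b$.

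Pushing the corner of $c$ along loops gives affine maps of $\Sigma_3$. They permute the first three poles by the monodromy group $S_3$ and fix the other two. The move $\sigma_1$ gives an affine map exchanging the other two. So there are at most three orbits of pairs of poles. They give the types $(2,2,2)$, $(3,2,1)$ and $(3,3,0)$, and are therefore distinct.

\smallskip
Altogether, $n_2=1+2+2+4=9$.

\begin{remark*}
Equal heights in all periodic directions do not imply $\Lambda=C$. Take $a=(12)(34)$, $b=(23)(45)$, and a transposition $c$ such that $abc$ has cycle type $(3,2)$. Branch over the five poles and the vertex of angle $2\pi$. The resulting surface of genus two has five squares and vertex angles $3\pi,3\pi,4\pi$. Every vertex is a zero, so parallel cylinders have equal heights. Yet $\Lambda\ne C$ by Theorem \ref{hyp}.
\end{remark*}

\subsection{Exponentially many disks}
Let $d\ge3$ be odd, and let $Z\to P$ be the $\ZZ/d$--cover with monodromies $(1,1,-2,0)$ at the corners. It has genus $(d-1)/2$, three zeros of angle $d\pi$, and $d$ poles. We identify the poles with $\ZZ/d$ using the deck group. A closed leaf of $P$ has monodromy $\pm1$ or $\pm2$, so its preimage in $Z$ is connected. Thus $Z$ is one of the cyclic covers with a single cylinder in every rational direction; see \cite{MY,AW}.

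Let $A\subset\ZZ/d$ have even cardinality $k>0$. Choose a $\ZZ/4$--cover $X_A\to Z$ branched exactly at the poles, with monodromy $\pm1$ on $A$ and $2$ off $A$. It exists because the signs can be chosen to make the sum zero modulo $4$. The pulled back differential $q_A$ is holomorphic. Riemann--Hurwitz gives $2g-2=4(d-3)+3k+2(d-k)$, that is,
\begin{equation}\label{genus}
g=3d-5+k/2.
\end{equation}

\begin{proposition}\label{many}
The disk $D(X_A,q_A)$ satisfies $\Lambda=C$ and is not an orbifold disk. If $A$ and $A'$ give the same disk up to the mapping class group, then they differ by an affine bijection of $\ZZ/d$.
\end{proposition}

\begin{proof}
The surface is square-tiled, hence Veech. The deck group $\ZZ/4$ permutes the cylinders in each rational direction transitively, and it acts by hyperbolic isometries at every point of the disk. So parallel cores have equal hyperbolic lengths, and $\Lambda=C$ by Theorem \ref{L}(5).

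Consider a boundary component of a cylinder that passes over the fourth corner. These are exactly the boundary components containing a zero of angle $4\pi$. At equal spacing, it meets alternately zeros of angle $d\pi$ and points over the poles
$$x,\ x+e,\ x+2e,\ \dots,$$
for some $x\in\ZZ/d$ and $e\in\{\pm1,\pm2\}$. The point over $x+je$ has angle $4\pi$ if $x+je\in A$, and is regular otherwise.

Since $A$ is nonempty and proper, this boundary contains saddle connections of two different lengths. On a surface generating an orbifold disk, all saddle connections in one boundary component have the same length. This proves the second assertion.

An affine equivalence $X_A\to X_{A'}$ preserves the sequence of cone angles along such a boundary. It therefore gives $x,x'$ and units $e,e'$ such that, for all $j$, we have $x+je\in A$ if and only if $x'+je'\in A'$. This proves the last assertion.
\end{proof}

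Given a large $g$, choose $d$ odd with $|d-4g/13|\le1$. Put $k=2(g+5-3d)$, so that \eqref{genus} holds and $k=d/2+O(1)$. There are at most $d^2$ affine bijections of $\ZZ/d$. By Proposition \ref{many},
$$n_g\ge\frac1{d^2}\binom dk\ge c\,g^{-5/2}\,2^{4g/13}$$
for an absolute constant $c>0$. Since $2^{4/13}>1.23$, the proof of Theorem \ref{count} is complete.

\end{document}
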